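# Fractional noise removes aliasing: exponential ergodicity and nonparametric identification of nonlinear continuous-time autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $dX=b(X)\,dt+\sigma\,dB$ in $\mathbb R^d$, where $B$ is a fractional Brownian motion with Hurst index $H$ and $b$ is contracting only at large distances. We prove that if $H\ne1/2$, the stationary law sampled at any fixed step determines $H$, $\sigma\sigma^\top$ and the whole vector field $b$. All three can be estimated consistently from one sampled trajectory. On the way we prove exponential convergence to equilibrium in total variation, for every $H$, under the hypotheses of Hairer (2005), where only algebraic rates were known. We also prove a sampling theorem for general nonlinear filters of fractional noise.

## 1. Introduction

Can a continuous-time model be recovered from observations on a grid $h\mathbb Z$ with $h$ fixed? For Brownian noise the answer is no in general. This is the aliasing problem [14, 7]. For example, let $J$ be the rotation of $\mathbb R^2$ by a right angle and consider $dX=(-X+\omega JX)\,dt+dW$. The parameters $\omega$ and $\omega+2\pi/h$ give the same sampled law.

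Tsai and Chan [17] for $H>1/2$, and Tsai [16] for $H<1/2$, showed that scalar linear CARFIMA models are nevertheless identifiable. We show that this depends neither on linearity, nor on dimension one, nor on having finitely many parameters.

### Results

Let $B$ be a two-sided $d$-dimensional fractional Brownian motion (fBm) with index $H\in(0,1)$, and consider
$$dX_t=b(X_t)\,dt+\sigma\,dB_t. \tag{1.1}$$
We use the hypotheses of Hairer [5].

**Assumption (A).** The matrix $\sigma$ is invertible, and there are $\lambda,\mu,K,L>0$ and $q\ge0$ such that
$$\langle b(x)-b(y),x-y\rangle\le\min\{\lambda|x-y|^2,\ K-\mu|x-y|^2\},$$
$$|b(x)-b(y)|\le L(1+|x|+|y|)^q|x-y|.$$
If $H>1/2$, then $q=0$.

An initial condition is *admissible* if it is integrable and is a measurable function of $(B_r)_{r\le0}$ and of a random variable $V$ independent of $B$.

**Theorem 1 (exponential ergodicity).** Let $H\in(0,1)$ and assume (A). There are a stationary solution $X$ and constants $C,c>0$ such that every solution $\tilde X$ with an admissible initial condition satisfies
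$$\big\|\mathrm{Law}\big((\tilde X_{t+r})_{r\ge0}\big)-\mathrm{Law}\big((X_r)_{r\ge0}\big)\big\|_{TV}\le C(1+E|\tilde X_0|)\,e^{-ct}.$$

**Theorem 2 (no aliasing).** Let $(H,\sigma,b)$ and $(H',\sigma',b')$ satisfy (A), with $H\neq1/2$, and let $X,X'$ be the stationary solutions. Suppose that $(X_{nh})_{n\in\mathbb Z}$ and $(X'_{nh})_{n\in\mathbb Z}$ have the same law for one $h>0$. Then
$$H=H',\qquad \sigma\sigma^\top=\sigma'\sigma'^\top,\qquad b=b'.$$

**Theorem 3 (estimation).** Fix $h>0$. There are estimators $(\hat H_n,\hat\Sigma_n,\hat b_n)$, computed from the observations at times $0,h,\dots,nh$, with the following property. For every model satisfying (A) with $H\ne1/2$, and every admissible initial condition, almost surely $\hat H_n\to H$, $\hat\Sigma_n\to\sigma\sigma^\top$, and $\hat b_n\to b$ locally uniformly.

The last theorem involves no equation. Let $\mathcal F_\ell$ be generated by the increments of the noise on $[-\ell,\ell]$. A functional $F$ of the noise has *fading memory* if it has moments of all orders and, for some $C,c>0$,
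$$\|F-E[F\mid\mathcal F_\ell]\|_{L^2}\le Ce^{-c\ell}.$$
Write $F(t)$ for $F$ evaluated on the noise shifted by $t$. A *filter* of $B$ is a process $Y_t=F(t)$, where $F$ is $\mathbb R^k$-valued and has fading memory. It is *nondegenerate* if, for some Lipschitz $g:\mathbb R^k\to\mathbb R^d$, the matrix $t^{2-2H}\mathrm{Cov}(g(Y_t),g(Y_0))$ has an invertible limit as $t\to\infty$. By (3.4) below the limit always exists, and nondegeneracy forces $H\ne1/2$.

**Theorem 4 (sampling theorem).** Let $Y,Y'$ be nondegenerate filters of fBms of arbitrary indices and dimensions. If $(Y_{nh})$ and $(Y'_{nh})$ have the same law for one $h>0$, then $(Y_t)_{t\in\mathbb R}$ and $(Y'_t)_{t\in\mathbb R}$ have the same finite-dimensional distributions.

CARFIMA processes with $H\ne1/2$ are nondegenerate filters by [16, Theorem 2(c)], so this contains the identifiability theorem of [16]. Subject to nondegeneracy, it also covers multivariate CARFIMA models and partially observed, strictly contracting nonlinear systems with degenerate noise.

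### Best previous results

*Ergodicity.* Under these hypotheses Hairer [5] proved a rate $t^{-\beta}$ with $\beta<1/8$. Panloup and Richard [12] obtained a stretched exponential rate for drifts with no repulsive region. Li and Sieber [10] obtained an exponential rate for globally Lipschitz drifts whose repulsion is sufficiently small. They asked whether exponential convergence fails beyond a finite threshold of repulsion. Theorem 1 shows that it does not. The mixing results of [3] for non-Markovian forcing concern bounded noises.

*Identification.* The linear scalar case is [16, 17]. For nonlinear equations, the estimators of Panloup, Tindel and Varvenne [13] and of Haress and Richard [8] are parametric, and they *assume* identifiability from a fixed marginal of the stationary law. In [8] this is verified for the scalar fractional Ornstein–Uhlenbeck process with two unknown parameters and small $h$, and for small perturbations of it with one unknown parameter. For $H=1/2$, the nonparametric results at fixed step in [4, 11] treat scalar or reversible diffusions. Theorem 2, which uses the whole sampled law, needs no reversibility, gradient structure or restriction on $h$.

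### Method

For Theorem 1 we split independent, compactly supported bumps off the fBm and condition on everything else, including the future. What remains is a Markov chain in a random environment. Deriving a minorization from finite-dimensional controllability follows [1, 15], and the weighted coupling is that of [6].

For identification, we expand correlations at widely separated times in powers of the separation. The coefficients are homogeneous functions of the times, so their values on a lattice determine them. A rigidity argument then recovers all Wiener chaos kernels. This is a nonlinear form of Tsai and Chan's idea of reading Taylor coefficients off the singularity at frequency zero.

We use standard facts on Wiener chaos, Cameron–Martin shifts and Gaussian concentration [2, 9]. The notation $O(n^{-\infty})$ means decay faster than every power. Throughout,
$$\Delta=1-H,\qquad a=-2\Delta,\qquad \kappa=H(2H-1),\qquad \gamma(t)=\kappa|t|^a .$$
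The exponent $a$ is an integer only when $H=1/2$.

## 2. Exponential forgetting

### Splitting the noise

Let $Z$ be a continuous centred Gaussian process in $\mathbb R^d$ with stationary increments, i.i.d. coordinates and $Z_0=0$. For $g\in C_c^\infty(\mathbb R;\mathbb R^d)$ put $Z(g)=\int g\cdot dZ$ and $\hat g(\omega)=\int g(s)e^{i\omega s}ds$. We call $Z$ an *$H$-noise* if:

1. $EZ(g)^2=\int|\hat g|^2S\,d\omega$, where $S(\omega)\asymp|\omega|^{1-2H}$.
2. $EZ(g_1)Z(g_2)=\iint g_1(s)\cdot g_2(s')\gamma(s-s')\,ds\,ds'$ whenever the supports are more than $2$ apart.

The fBm is an $H$-noise, with $S=c_H|\omega|^{1-2H}$.

Let $\chi(t)=(1-|t|)_+^2$. Then $\hat\chi(\omega)=4(\omega-\sin\omega)/\omega^3\asymp(1+\omega^2)^{-1}$. With $W$ a $d$-dimensional Brownian motion, set
$$N_t=\varepsilon_0\int\chi(t-s)\,dW_s .$$
This process is stationary, and its restrictions to sets more than $2$ apart are independent. Fix $\varepsilon_0=\varepsilon_0(H)>0$ so small that
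$$\frac{\varepsilon_0^2}{2\pi}\,\omega^2\hat\chi(\omega)^2\le\frac{c_H}2|\omega|^{1-2H}.$$
Subtracting spectral densities, we may realize the fBm as
$$B_t=Z_t+N_t-N_0, \tag{2.1}$$
where $Z$ is an $H$-noise and $Z,N,V$ are independent.

### Deterministic estimates

Put $\mu_1=\mu/2$ and $K_1=(1+2\lambda/\mu)\sqrt{2K/\mu}$. Assumption (A) gives $\langle b(x+y)-b(x),y\rangle\le\mu_1|y|(K_1-|y|)$. So if $\dot y_r=b(x_r+y_r)-b(x_r)+u_r$ for some continuous path $x$, then
$$|y_r|\le e^{-\mu_1r}|y_0|+K_1+\int_0^re^{-\mu_1(r-r')}|u_{r'}|\,dr'. \tag{2.2}$$

Define $\tau>2$ by $e^{-\mu_1(\tau-2)}=1/2$. Apply (2.2) with $x_r=\sigma(B_{s+r}-B_s)$, $y_r=X_{s+r}-x_r$ and $u_r=b(x_r)$. For any continuous driving path and $0\le r\le\tau$, this yields
$$|X_{s+r}|\le e^{-\mu_1r}|X_s|+C\Big(1+\sup_{0\le r'\le\tau}|B_{s+r'}-B_s|\Big)^{q+1}. \tag{2.3}$$
Thus solutions are global. Let $X^s$ be the solution started from $0$ at time $s$. Iterating (2.3) bounds every moment of $X^s_t$ uniformly in $s\le t$.

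### The coupling lemma

**Lemma 5.** Let $s<t$, and let $\mathcal G$ be generated by $Z$, $V$ and $(N_r)_{r\notin(s,t)}$. Let $X^{(1)},X^{(2)}$ solve (1.1) on $[s,\infty)$ with $\mathcal G$-measurable initial values $x_1,x_2$. Then
$$E\big\|\mathrm{Law}(X^{(1)}|_{[t,\infty)}\mid\mathcal G)-\mathrm{Law}(X^{(2)}|_{[t,\infty)}\mid\mathcal G)\big\|_{TV}\le C(1+E|x_1|+E|x_2|)e^{-c(t-s)}.$$

*Proof.* Put $n=\lfloor(t-s)/\tau\rfloor$, $s_k=s+k\tau$, and $I_k=[s_k,s_{k+1}]$ for $0\le k<n$. Define
$$C_0=2(K_1+2\|\sigma\|\sqrt d),\qquad R_0=20C_0,\qquad R_1=R_0+2K_1+6.$$

*Step 1: independent bumps.* Let $\delta\in(0,1]$, to be chosen in Step 2. Take a smooth $\psi$, vanishing outside $(0,\tau)$, that increases to $1$ on $[0,1]$, equals $1$ on $[1,\tau-\delta]$, and decreases on $[\tau-\delta,\tau]$.

The translates $\psi_k=\psi(\cdot-s_k)$ are orthogonal for the Sobolev norm $\|f-\ddot f\|_{L^2}$. For a finite signed measure $\nu$, Bessel's inequality therefore gives
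$$\sum_k\Big(\int\psi_k\,d\nu\Big)^2\le C_\psi\int\frac{|\hat\nu(\omega)|^2}{(1+\omega^2)^2}\,d\omega\le C'_\psi\,\mathrm{Var}\int N^1d\nu,$$
where $N^1$ is a coordinate of $N$. So for small $\eta\in(0,1]$, the covariance of $N^1$ minus $\eta^2\sum_k\psi_k\otimes\psi_k$ is positive semidefinite. On an enlarged probability space we may write
$$N=N^\flat+\eta\sum_{k<n}\xi_k\psi_k .$$
Here $N^\flat$ is a continuous Gaussian process, and the $\xi_k$ are i.i.d. standard Gaussian vectors independent of $\mathcal E=\sigma(Z,V,N^\flat)$. Since $\mathcal G\subset\mathcal E$, it suffices to prove the bound with $\mathcal E$ in place of $\mathcal G$.

*Step 2: good blocks.* Let $\bar X$ be the solution driven by $\bar B=Z+N^\flat$ with $\bar X_s=0$. It is $\mathcal E$-measurable. Call $k$ *good* if
$$|b(\bar X_r+y)-b(\bar X_r)|\le\Lambda\qquad\text{for all }r\in I_k,\ |y|\le3R_1.$$
We claim that $\Lambda\ge1$ can be chosen, independently of $\delta$, so that at least half of the blocks are good with probability at least $1-e^{-n}$.

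If $q=0$, all blocks are good once $\Lambda\ge 3LR_1$. Otherwise $H\le1/2$. Put $A_k=\sup_{r\in I_k}|\bar B_r-\bar B_{s_k}|$. Then $(\sum A_k^2)^{1/2}$ is the supremum of the centred Gaussian variables
$$\sum_kv_k\cdot(\bar B_{r_k}-\bar B_{s_k}),\qquad r_k\in I_k,\quad\sum|v_k|^2\le1 .$$
Their variances can only increase when $\bar B$ is replaced by $B$. Increments of $B$ in blocks $j$ and $k$ have covariance $O((1+|j-k|)^{2H-2})$. This is summable for $H<1/2$, and for $H=1/2$ distinct blocks are independent. So the variances are bounded uniformly in $n$ and $\delta$.

Jensen's inequality, comparing again with $B$, gives $EA_k^2\le C$. By Gaussian concentration, $\sum A_k^2\le Cn$ with probability at least $1-e^{-n}$.

Let $m_k=\sup_{I_k}|\bar X|^{1/(q+1)}$. By (2.3),
$$m_k\le C\sum_{j\le k}2^{-(k-j)/(q+1)}(1+A_j).$$
On the event above, Young's inequality gives $\sum m_k^2\le Cn$. Hence $m_k^2\le2C$ for at least half of the blocks, which proves the claim. Now fix $\delta=1/\Lambda$.

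*Step 3: minorization.* On $I_k$, with time measured from $s_k$, the difference $y=X^{(i)}-\bar X$ solves
$$\dot y=b(\bar X+y)-b(\bar X)+w\dot\psi,\qquad w=\eta\sigma\xi_k .$$
Given $\mathcal E$, its values at the times $s_k$ form an inhomogeneous Markov chain, with the same kernels for $i=1,2$. By (2.2),
$$\sup_{r\le\tau}|y_r|\le|y_0|+K_1+2|w|,$$
$$|y_{\tau-\delta}|\le\tfrac12|y_0|+K_1+\tfrac12|w|,\qquad |y_\tau|\le\tfrac12|y_0|+K_1+2|w|.$$
In particular, in every block, averaging over $\xi_k$ gives
$$E|y_\tau|\le\tfrac12|y_0|+\tfrac12C_0. \tag{2.4}$$

Suppose that $k$ is good, $|y_0|\le R_0$ and $|w|\le R_1$. Then $|y_r|\le3R_1$ throughout the block, and $|y_{\tau-\delta}|\le R_1-3$. Integrating over $[\tau-\delta,\tau]$ gives
$$|y_\tau(w)+w|\le R_1-3+\delta\Lambda=R_1-2.$$
For $|y_*|\le1$, the continuous map $w\mapsto y_\tau(w)+w-y_*$ therefore sends the closed ball of radius $R_1$ into itself. By Brouwer's theorem, $y_\tau(w)=y_*$ for some $|w|\le R_1$.

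By the one-sided Lipschitz bound in (A), the map $w\mapsto y_\tau(w)$ has Lipschitz constant at most $2e^{\lambda\tau}$. So every Borel subset $A$ of the unit ball satisfies
$$\mathrm{Leb}(A)\le(2e^{\lambda\tau})^d\,\mathrm{Leb}\{|w|\le R_1:\ y_\tau(w)\in A\}.$$
The density of $w$ is bounded below on $\{|w|\le R_1\}$. Hence, in a good block, the transition law from any $|y_0|\le R_0$ dominates $p_0$ times the uniform law on the unit ball. The constant $p_0\in(0,1]$ is deterministic.

*Step 4: coupling.* Given $\mathcal E$, couple the two chains maximally at each step, so that they stay together once they meet. Put $\zeta=p_0/20$ and $\beta=\zeta/C_0$. For a pair of states $(y,\tilde y)$, put $v=|y|+|\tilde y|$ and $D=\mathbf 1_{y\ne\tilde y}(1+\beta v)$.

Start from distinct states. By (2.4), the next value of $D$ has mean at most $1+\zeta+\beta v/2\le(1+\zeta)D$. In a good block the mean is at most $(1-4\zeta)D$, for the following reasons.

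- If $v\le R_0$, Step 3 improves the bound to $1-19\zeta+\beta v/2$.
- If $v>R_0$, then $\beta v>20\zeta$, and the ratio to $D$ is at most $(1+11\zeta)/(1+20\zeta)\le1-4\zeta$.

When at least half of the blocks are good, the chains therefore differ at time $s_n$ with conditional probability at most
$$(1-3\zeta)^{n/2}(1+\beta|x_1|+\beta|x_2|).$$
The noise increments after $s_n$ are $\mathcal E$-measurable, so solutions that agree at $s_n$ agree forever. Step 2 completes the proof. ∎

### Proof of Theorem 1

For $s'<s<t$, apply Lemma 5 with $x_1=X^{s'}_s$ and $x_2=0$. It shows that the laws of $(Z,N|_{[t,\infty)},X^s|_{[t,\infty)})$ are Cauchy in total variation as $s\to-\infty$. Their limits are consistent in $t$, and define a triple $(Z,N,X)$ with
$$\big\|\mathrm{Law}(Z,N|_{[t,\infty)},X|_{[t,\infty)})-\mathrm{Law}(Z,N|_{[t,\infty)},X^s|_{[t,\infty)})\big\|_{TV}\le Ce^{-c(t-s)}. \tag{2.5}$$
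The process $X$ solves (1.1) on $\mathbb R$ and has all moments. The construction commutes with time shifts, so $X$, $N$ and the increments of $Z$ are jointly stationary.

Now apply Lemma 5 with $s=0$, $x_1=\tilde X_0$ and $x_2=0$, and combine the result with (2.5). ∎

### Consequences for correlations

Let $J_j=[t_j,t_j+T]$ for $0\le j\le r$, where $t_{j+1}-t_j>T+\ell$. Then
$$\big\|\mathrm{Law}\big((X|_{J_j})_j\big)-\mathrm{Law}\big((X^{t_j-\ell}|_{J_j})_j\big)\big\|_{TV}\le C(r+1)e^{-c\ell}. \tag{2.6}$$
To see this, start from $(X^s|_{J_j})_j$ and replace the entries from last to first, using Lemma 5 on $(t_j-\ell,t_j)$. At each step the other entries are $\mathcal G$-measurable. Then let $s\to-\infty$.

The stationary solution is not known to be a function of the noise, so we work with conditional means. For continuous $f$ of polynomial growth, set
$$F_f=E[f(X_0)\mid Z],\qquad\text{so that}\qquad F_f(t)=E[f(X_t)\mid Z].$$

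**Lemma 6.**

(a) $F_f$ is within $Ce^{-c\ell}$ in $L^2$ of a function of the increments of $Z$ on $[-\ell,0]$. In particular it has fading memory.

(b) For distinct $t_0,\dots,t_r$,
$$E\prod_jf_j(X_{nt_j})=E\prod_jF_{f_j}(nt_j)+O(n^{-\infty}).$$

*Proof.* (a) The approximation is $E[f(X^{-\ell}_0)\mid Z]$. Let $p(Z)$ be the total variation distance between the conditional laws of $X_0$ and $X_0^{-\ell}$ given $Z$. By (2.5), $Ep\le Ce^{-c\ell}$. The squared error is at most
$$Cp\,E[f(X_0)^2+f(X_0^{-\ell})^2\mid Z].$$
Now use Cauchy–Schwarz and the moment bounds.

(b) Take $\ell=\sqrt n$. By (2.6) and the moment bounds, we may replace each $X_{nt_j}$ by $X^{nt_j-\ell}_{nt_j}$. For large $n$ these variables are conditionally independent given $Z$, because $N$ has finite range. Condition on $Z$ and use (a). ∎

## 3. The long-range expansion

In this section $Z$ is any $H$-noise.

### Transfer functions

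Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R;\mathbb R^d)$ for the norm $\|Z(g)\|_{L^2}$. The Fourier transform identifies it with the functions in $L^2(S\,d\omega;\mathbb C^d)$ that satisfy $\hat g(-\omega)=\overline{\hat g(\omega)}$. Let $\mathcal H_J$ be the closure of the test functions supported in an interval $J$, and write $\mathcal H_\ell=\mathcal H_{[-\ell,\ell]}$.

For compactly supported Lipschitz $u$,
$$\int|\hat u|^2S^{-1}d\omega\le C(\|u\|_{L^1}^2+\|\dot u\|_{L^2}^2).$$
So the pairing $(g,u)=\int g\cdot u$ is continuous in $g\in\mathcal H$. Any Lipschitz function on $J$ can be extended linearly to zero within distance $1$ of $J$. For $|J|\ge1$ this gives
$$|(g,u)|\le C|J|\,\sup_J(|u|+|\dot u|)\,\|g\|,\qquad g\in\mathcal H_J. \tag{3.1}$$

Let $F$ have fading memory, with chaos expansion $F=\sum_mI_m(F_m)/m!$ and symmetric kernels $F_m$. The kernels $F_m^\ell$ of $F^\ell=E[F\mid\mathcal F_\ell]$ lie in $\mathcal H_\ell^{\otimes m}$ and converge to $F_m$ exponentially fast. Define an $m$-linear form on $\mathbb C^d$ by
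$$\hat F_m(z_1,\dots,z_m)[v_1,\dots,v_m]=\lim_{\ell\to\infty}\big(F_m^\ell,\ e^{z_1s_1}v_1\otimes\dots\otimes e^{z_ms_m}v_m\big).$$
By (3.1) and telescoping, the limit is locally uniform on a tube $\sum|\mathrm{Re}\,z_j|<c$. So $\hat F_m$ is holomorphic there. At $z=i\omega$ it agrees almost everywhere with the Fourier transform of $F_m$. In particular, its Taylor series at $0$ determines $F_m$.

### Formal fields

Introduce commuting symbols $\phi^{(k)}_\alpha$, for $k\ge0$ and $1\le\alpha\le d$, of *weight* $\Delta+k$. Write $\phi_\alpha=\phi_\alpha^{(0)}$ and $\phi^{(k)}=(\phi^{(k)}_\alpha)_\alpha$. The symbol $\phi^{(k)}$ stands for the $k$th derivative of $\dot Z$.

A *field* is a formal power series in these symbols. Weights add under multiplication, and only finitely many monomials have weight below a given bound. To $F$ we associate the field
$$P_F=\sum_m\frac1{m!}\sum_{k_1,\dots,k_m}\hat F_{m;k_1\dots k_m}[\phi^{(k_1)},\dots,\phi^{(k_m)}],$$
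where $\hat F_{m;k_1\dots k_m}$ is the coefficient of $z_1^{k_1}\cdots z_m^{k_m}$ in $\hat F_m$.

Let $M(z)=\sum M_pz^p$ be a formal matrix series with $M(-z)=M(z)^\top$. For distinct times, define $\langle P_0(t_0)\cdots P_r(t_r)\rangle_M$ by multilinearity and Wick's rule. That is, for monomials, sum over the perfect matchings of their symbols in which no pair lies within one factor. Each matching contributes a product over its pairs, and a pair formed by $\phi_\alpha^{(k)}$ at $t_i$ and $\phi_\beta^{(l)}$ at $t_j$ gives the factor
$$\partial_{t_i}^k\partial_{t_j}^l\sum_p(M_p)_{\alpha\beta}\,\gamma^{(p)}(t_i-t_j).$$
The result is a formal series of homogeneous functions of $(t_0,\dots,t_r)$. When $M=I$, monomials of total weight $w$ contribute in degree $-w$.

**Proposition 7.** Let $F_0,\dots,F_r$ have fading memory, and let $t_0,\dots,t_r$ be distinct. As $n\to\infty$ through real values, there is an asymptotic expansion
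$$E\prod_jF_j(nt_j)\sim\Big\langle\prod_jP_{F_j}(nt_j)\Big\rangle_I .$$
Precisely, keeping the terms of weight at most $w$ leaves an error $o(n^{-w})$.

*Proof.* Put $\ell=(\log n)^2$. Replacing each $F_j$ by $F_j^\ell$ costs $O(n^{-\infty})$.

The noise in the $r+1$ windows is a Gaussian process indexed by $\mathcal K=\bigoplus_j\mathcal H_\ell$. Its covariance is the identity plus an off-diagonal part $Q=\sum_{i\ne j}Q_{ij}$.

Let $u_{k\alpha}\in\mathcal H_\ell$ represent the functional $g\mapsto\int g_\alpha(s)s^k/k!\,ds$. By (3.1), $\|u_{k\alpha}\|\le C\ell(2\ell)^k/k!$. Taylor expansion of $\gamma$ gives, for large $n$,
$$Q_{ij}=\sum_{k,l,\alpha}(-1)^l\gamma^{(k+l)}(nt_i-nt_j)\,u_{k\alpha}\otimes u_{l\alpha}. \tag{3.2}$$
Since $|\gamma^{(p)}(t)|\le(p+1)!\,|t|^{a-p}$, the terms with $k+l=p$ have total Hilbert–Schmidt norm at most $C\ell^2n^a(C\ell/n)^p$. In particular $\|Q\|\le C\ell^2n^a\to0$.

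Let $P_0$ be the law under which the windows are independent. The true law has density
$$\rho=\sum_{m\ge0}\frac{I_{2m}(Q^{\otimes m})}{2^mm!} \tag{3.3}$$
with respect to $P_0$. Indeed, the $m$th term has $L^2(P_0)$ norm at most $\|Q\|^m$, since $\sqrt{(2m)!}\le2^mm!$. Summing term by term, the characteristic functional of $\rho\,dP_0$ is $\exp(-\frac12\|g\|^2-\frac12\langle Q,g\otimes g\rangle)$, as required.

Insert (3.2) and (3.3) into $E_0[\rho\prod_jF_j^\ell]$. The multiple integral of an elementary tensor factorizes over the independent windows. Moreover, for any functional $F$,
$$E\big[F^\ell\, I_m(u_{k_1\alpha_1}\otimes\dots\otimes u_{k_m\alpha_m})\big]=\frac{\partial^mP_{F^\ell}}{\partial\phi^{(k_1)}_{\alpha_1}\cdots\partial\phi^{(k_m)}_{\alpha_m}}(0).$$
So the $m$th term of (3.3) gives exactly the matchings with $m$ pairs in Wick's rule for the fields $P_{F_j^\ell}$.

The product $\prod_j F_j^\ell$ is bounded in $L^2(P_0)$. Hence the terms with $m$ pairs and $p$ derivatives in total, which have weight $2m\Delta+p$, contribute at most
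$$C\,(C\ell^{1/\Delta}/n)^{2m\Delta+p}.$$
The set of weights is discrete, so the terms of weight greater than $w$ sum to $o(n^{-w})$. In the finitely many remaining terms, replacing $P_{F_j^\ell}$ by $P_{F_j}$ costs $O(n^{-\infty})$. ∎

Let $G$ be a vector of functionals with fading memory, and let $R(z)$ be the matrix whose rows are their first-order transfer functions. The leading term of Proposition 7 gives
$$t^{-a}\,\mathrm{Cov}(G(t),G(0))\longrightarrow\kappa\,R(0)R(0)^\top. \tag{3.4}$$
If $H=1/2$, then $\gamma=0$ and the covariance is $O(t^{-\infty})$.

## 4. Rigidity

**Proposition 8.** Let $Z$ be an $H$-noise in $\mathbb R^d$ with $H\ne1/2$, and let $Z'$ be an $H'$-noise in $\mathbb R^{d'}$. Consider a family of pairs $(F,F')$ of scalar fading-memory functionals of $Z$ and $Z'$. Assume:

1. The rows $\hat F_1(0)$ span $\mathbb R^d$, and the rows $\hat F'_1(0)$ span $\mathbb R^{d'}$.
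2. For any finitely many pairs $(F_j,F'_j)$ and distinct $t_j\in h\mathbb Z$,
$$E\prod_jF_j(nt_j)-E\prod_jF'_j(nt_j)=O(n^{-\infty})\qquad(n\in\mathbb N).$$

Then $H=H'$ and $d=d'$. Moreover, there is a matrix function $U$ with the following properties. It is meromorphic in a strip around the imaginary axis and real on the real axis. It satisfies $U(z)U(-z)^\top=I$. For every pair and every $m$,
$$\hat F'_m(z_1,\dots,z_m)=\hat F_m(z_1,\dots,z_m)\circ\big(U(z_1)\otimes\dots\otimes U(z_m)\big). \tag{4.1}$$

*Proof.* The means agree, by hypothesis 2 with one factor. We may therefore centre all the functionals. We may also close the family under linear combinations.

*Normalization.* Choose $G=(G_1,\dots,G_d)$ in the family whose transfer matrix $R(z)$ is invertible at $0$. Let $R'(z)$ be the transfer matrix of the corresponding $G'$.

Comparing covariances by (3.4) shows that $H'\ne1/2$ and $H'\ge H$. By symmetry, $H=H'$. Then $R(0)R(0)^\top=R'(0)R'(0)^\top$, so $d'\ge d$, and by symmetry $d=d'$. After a linear change of $G$, both products equal $I$.

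Write $R(z)=\sum R_jz^j$. The substitution $\phi^{(k)}\mapsto\sum_jR_j\phi^{(k+j)}$, denoted $\phi\mapsto R(\partial)\phi$, is invertible on fields. Define $\tilde P_F$ by $P_F(\phi)=\tilde P_F(R(\partial)\phi)$, and put $M(z)=R(z)R(-z)^\top$. Wick's rule gives
$$\Big\langle\prod_jP_{F_j}(t_j)\Big\rangle_I=\Big\langle\prod_j\tilde P_{F_j}(t_j)\Big\rangle_M .$$
Define $\tilde P_{F'}$ and $M'$ in the same way from $R'$. Then $M_0=M_0'=I$, and the linear parts of $\tilde P_{G_\alpha}$ and $\tilde P_{G'_\alpha}$ are both exactly $\phi_\alpha$.

By Proposition 7 and hypothesis 2,
$$\Big\langle\prod_j\tilde P_{F_j}(t_j)\Big\rangle_M=\Big\langle\prod_j\tilde P_{F'_j}(t_j)\Big\rangle_{M'} \tag{4.2}$$
in each degree of homogeneity, for distinct $t_j\in h\mathbb Z$. By homogeneity and continuity, (4.2) holds for all distinct real $t_j$.

We claim that $M=M'$ and $\tilde P_F=\tilde P_{F'}$ for every pair.

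*The first discrepancy.* Say that a monomial of weight $w$ has *excess* $w-\Delta\ge0$, and that the coefficient $M_p$ has excess $p$. A Wick term with $r+1$ factors is homogeneous of degree $-(r+1)\Delta$ minus the total excess of its ingredients.

Suppose the claim fails, and let $\varepsilon$ be the least excess at which the two sets of data differ. Let $D_F$ be the part of $\tilde P_F-\tilde P_{F'}$ of excess $\varepsilon$, and write $D_\alpha=D_{G_\alpha}$. Each $D_\alpha$ is a polynomial without constant or linear terms.

We compare the terms of total excess $\varepsilon$ in (4.2), always taking all but at most one of the factors from $G$. If $\varepsilon>0$, the terms whose ingredients all have excess below $\varepsilon$ cancel. Each remaining term has one ingredient of excess $\varepsilon$, and all its other ingredients have excess $0$. If $\varepsilon=0$, the conclusions of Steps 1 and 2 already hold by the normalization.

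*Step 1: $M$ and $M'$ agree at excess $\varepsilon$.* There is something to prove only if $\varepsilon$ is an integer. Use the two factors $G_\alpha,G_\beta$. A monomial of degree at least two cannot be matched with a single symbol, so $D_\alpha$ and $D_\beta$ contribute nothing. What remains is
$$(M_\varepsilon-M'_\varepsilon)_{\alpha\beta}\,\gamma^{(\varepsilon)}(t_0-t_1)=0.$$
Hence $M_\varepsilon=M'_\varepsilon$.

*An injectivity fact.* Let $D$ be a polynomial whose monomials all have degree at least $r$. Then
$$\Big\langle D(t_0)\prod_{i=1}^r\phi_{\alpha_i}(t_i)\Big\rangle_I=\sum_{k_1,\dots,k_r}\frac{\partial^rD}{\partial\phi^{(k_1)}_{\alpha_1}\cdots\partial\phi^{(k_r)}_{\alpha_r}}(0)\prod_{i=1}^r\gamma^{(k_i)}(t_0-t_i). \tag{4.3}$$
The products on the right are linearly independent on any open set of times. So if (4.3) vanishes on an open set for all $\alpha_1,\dots,\alpha_r$, then $D$ has no monomial of degree $r$.

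*Step 2: all $D_\alpha$ vanish.* Otherwise, let $r\ge2$ be the least degree of a monomial occurring in some $D_\alpha$. Using the factors $G_{\alpha_0},\dots,G_{\alpha_r}$ gives
$$\sum_{j=0}^r\Psi_j=0,\qquad\Psi_j=\Big\langle D_{\alpha_j}(t_j)\prod_{i\ne j}\phi_{\alpha_i}(t_i)\Big\rangle_I .$$
By (4.3), $\Psi_j$ is $\prod_{i\ne j}|t_j-t_i|^a$ times a polynomial in the quantities $(t_j-t_i)^{-1}$, $i\neq j$. We work in the region $t_0<\dots<t_r$.

Fix $t_1,\dots,t_r$ and put $u=t_1-t_0$. Then $\Psi_0+\Psi_1$ is $u^a$ times a function meromorphic at $u=0$, while the other $\Psi_j$ are analytic at $u=0$. Since $a$ is not an integer, $\Psi_0+\Psi_1$ vanishes for small $u>0$. By analyticity it vanishes throughout the region.

Next vary only $t_1$, and put $u=t_2-t_1$. Now $\Psi_1$ is $u^a$ times a function meromorphic at $0$, while $\Psi_0$ is analytic there. The same argument gives $\Psi_0=0$ throughout the region. This holds for all choices of indices, so (4.3) contradicts the choice of $r$.

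*Step 3: all $D_F$ vanish.* Otherwise, let $r\ge1$ be the least degree occurring in some nonzero $D_F$. Use the factors $F,G_{\alpha_1},\dots,G_{\alpha_r}$. By Steps 1 and 2, the discrepancy in (4.2) is exactly (4.3) with $D=D_F$. It must vanish, which is again a contradiction.

So there is no discrepancy at excess $\varepsilon$, and the claim follows.

Put $U=R^{-1}R'$. The equality $M=M'$ says that $U(z)U(-z)^\top=I$. The equality $\tilde P_F=\tilde P_{F'}$ says that (4.1) holds for the Taylor series at $0$. Analytic continuation in the tube gives (4.1). ∎

### Proof of Theorem 4

Use the pairs $(f(Y_0),f(Y_0'))$ with $f$ Lipschitz. They have fading memory. Hypothesis 1 and $H\ne1/2$ follow from (3.4), and hypothesis 2 holds with zero error. So the two fBms have the same index and dimension, and (4.1) holds.

The matrix $U(i\omega)$ is unitary for almost every $\omega$, and $U(-i\omega)=\overline{U(i\omega)}$. Viewing $\hat g$ as a row vector, the map $\hat g\mapsto\hat g\,U(i\omega)$ therefore defines an orthogonal operator $\mathcal U$ on $\mathcal H$. It commutes with time shifts.

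Realize the first fBm by $B(g)=B'(\mathcal Ug)$. By (4.1), $Y_t$ and $Y'_t$ then have the same chaos expansion. Thus $Y_t=Y_t'$ almost surely for each $t$. ∎

## 5. Proof of Theorem 2

Split both noises as in (2.1). Use the pairs $(F_f,F'_f)$ of Lemma 6, with $f$ continuous and of polynomial growth. Hypothesis 2 of Proposition 8 follows from Lemma 6(b). For vector-valued $f$, let $R_f$ and $R'_f$ be the first-order transfer matrices.

*Step 1: nondegeneracy.* Conditioning (1.1) on $Z$ gives
$$F_{\rm id}(t)-F_{\rm id}(0)=\int_0^tF_b(s)\,ds+\sigma Z_t .$$
Project on the first chaos and take Fourier transforms. Doing the same for the second model, we obtain
$$zR_{\rm id}(z)-R_b(z)=\sigma,\qquad zR'_{\rm id}(z)-R'_{b'}(z)=\sigma'. \tag{5.1}$$
In particular $R_b(0)=-\sigma$ and $R'_{b'}(0)=-\sigma'$ are invertible, so hypothesis 1 holds. Proposition 8 gives $H=H'$ and a matrix function $U$ satisfying (4.1). Since $H=H'$, the pairs $(Z,N)$ and $(Z',N')$ have the same law.

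*Step 2: $U$ is constant.* Put $e=b'-b$. From (5.1) and $R'_f=R_fU$ we get
$$U=\sigma^{-1}(\sigma'+R'_e),\qquad U^{-1}=\sigma'^{-1}(\sigma-R_e).$$
By Lemma 6(a) and (3.1) with $J=[-\ell,0]$, the functions $R_e$ and $R'_e$ extend holomorphically to a half-plane $\mathrm{Re}\,z>-c$, where they are $O(1+|z|)$.

The identity $U(z)=(U(-z)^{-1})^\top$ now extends $U$ to an entire function of at most linear growth. It is unitary, hence bounded, on the imaginary axis. So $U$ is a constant orthogonal matrix.

It follows that $R'_e=\sigma U-\sigma'$ is constant. Its rows belong to $L^2(S\,d\omega)$ on the imaginary axis, and $\int S=\infty$. Hence $\sigma'=\sigma U$, and so $\sigma\sigma^\top=\sigma'\sigma'^\top$.

Replace $(Z',N')$ by $(UZ',UN')$, which has the same law. We may thus assume that $\sigma'=\sigma$ and $U=I$. By (4.1), $F_f$ and $F_f'$ are then the same functional of the noise.

*Step 3: joint laws with the fBm.* Let $u\in C_c^\infty(\mathbb R;\mathbb R^d)$. Since $g\mapsto(g,u)$ is continuous on $\mathcal H$, the path $\int_0^\cdot u$ is a Cameron–Martin shift for both $Z$ and $B$. Denote the corresponding densities by $\rho_u(Z)$ and $\rho_u(B)$.

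Let $X^{[u]}$ be the solution driven by $B+\int_0^\cdot u$ that coincides with $X$ before the support of $u$. For bounded continuous $f$,
$$E[F_f\,\rho_u(Z)]=Ef(X_0^{[u]})=E[f(X_0)\,\rho_u(B)]. \tag{5.2}$$
Indeed, with $X^s$ in place of $X$ this is the Cameron–Martin theorem, because shifting $Z$ shifts $B$ by the same path. To let $s\to-\infty$, use (2.5), and approximate $\rho_u(B)$ in $L^1$ by bounded functions of $(Z,N|_{[t,\infty)})$.

The left side of (5.2) is the same in both models. The variables $\rho_u(B)$ are total in the space of square-integrable functionals of $B$, because the functionals $(\cdot,u)$ separate the points of $\mathcal H$. Hence $(X_0,B)$ and $(X'_0,B')$ have the same law. By stationarity,
$$(X_t,B)\overset{d}=(X'_t,B')\qquad\text{for every }t. \tag{5.3}$$

*Step 4: the drift.* Let $f\in C_c^\infty(\mathbb R^d)$, and let $\Xi$ be a bounded measurable function of the noise. By (5.3), the quantity $E[\Xi\,f(X_t-\sigma B_t)]$ is the same in both models. Differentiate at $t=0$ and use (5.3) again:
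$$E[\Xi\,\nabla f(X_0)\cdot b(X_0)]=E[\Xi\,\nabla f(X_0)\cdot b'(X_0)].$$
So the continuous, compactly supported function $g=\nabla f\cdot e$ satisfies $E[g(X_0)\mid B]=0$. By (5.2), $Eg(X_0^{[u]})=0$ for every $u$.

Fix $v\in\mathbb R^d$. Let $u$ be $\sigma^{-1}v$ times a smooth probability density supported in $[-\delta,0]$. By (2.2), $X^{[u]}-X$ stays bounded as $\delta\to0$. The equation then gives $X_0^{[u]}\to X_0+v$ almost surely. Therefore
$$Eg(X_0+v)=0\qquad\text{for all }v\in\mathbb R^d.$$
Take the Fourier transform in $v$. The characteristic function of $X_0$ does not vanish near the origin, so $\hat g$ vanishes there. Since $\hat g$ is entire, $g=0$. As $f$ was arbitrary, $b=b'$. ∎

## 6. Proof of Theorem 3

Write $\theta=(H,\Sigma,b)$ and $\sigma=\Sigma^{1/2}$. Let $P_\theta$ be the law of the sampled stationary solution.

*Compact pieces.* Let $\Theta_j$ be the set of parameters satisfying these conditions:

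- $\mathrm{dist}(H,\{0,\frac12,1\})\ge1/j$, $\ j^{-1}I\le\Sigma\le jI$, and $|b(0)|\le j$.
- Assumption (A) holds with $\lambda=K=L=j$ and $\mu=1/j$, and with $q=j$ when $H<1/2$.

Give drifts the topology of locally uniform convergence. By Arzelà–Ascoli the sets $\Theta_j$ are compact, and they increase to the whole parameter set.

The constants in Section 2 depend only on the bounds just listed, so (2.5) is uniform on $\Theta_j$. On bounded time intervals, the law of $X^s$ depends weakly continuously on $\theta\in\Theta_j$, by continuity of the law of fBm in $H$ and Gronwall's lemma. Hence $\theta\mapsto P_\theta$ is weakly continuous on $\Theta_j$.

*The contrast.* For $i\ge1$, choose continuous functions $f_i:(\mathbb R^d)^{i+1}\to[-1,1]$ whose expectations determine the law of a sequence. Put
$$D_n(\theta)=\sum_{i\ge1}2^{-i}\Big|\frac1n\sum_{k=0}^{n-i}f_i(X_{kh},\dots,X_{(k+i)h})-P_\theta f_i\Big|.$$
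We show that at the true parameter $\theta_0$,
$$D_n(\theta_0)\log n\to0\qquad\text{almost surely.} \tag{6.1}$$

First let $X$ be stationary. Consider two functions, bounded by $1$, of $X|_{[0,T]}$ and of $X|_{[t,t+T]}$. By (2.6), they can be replaced by functions of the increments of $B$ in two windows of length $T+\ell$. Apply (3.2) and (3.3) to these windows. When $t\ge C(1+T+\ell)$, the covariance is at most
$$Ce^{-c\ell}+C(1+T+\ell)^2t^{-2\Delta}$$
in absolute value. Taking $\ell=\log^2(2+t)$ gives the bound $C(1+T)^2(1+t)^{-\Delta}$, which holds trivially for the remaining $t$.

Hence $ED_n(\theta_0)\le Cn^{-\Delta/2}$. This gives (6.1) along $n_k=\lceil k^{4/\Delta}\rceil$. Between $n_k$ and $n_{k+1}$, the contrast changes by $O(1/k)$, so (6.1) follows.

Deleting finitely many initial observations does not affect (6.1). By Theorem 1, it therefore holds for every admissible initial condition.

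*The estimator.* Choose $(\hat j_n,\hat\theta_n)$, with $\hat\theta_n\in\Theta_{\hat j_n}$, to minimize
$$D_n(\theta)+\frac j{\log n}$$
to within $1/n$. This can be done measurably by enumerating countable dense subsets of the $\Theta_j$.

Suppose $\theta_0\in\Theta_{j_0}$. By (6.1), almost surely $\hat j_n\le j_0$ for all large $n$, and $D_n(\hat\theta_n)\to0$. So $\hat\theta_n$ eventually lies in the compact set $\Theta_{j_0}$, and each of its limit points $\theta$ satisfies $P_\theta=P_{\theta_0}$. By Theorem 2, $\theta=\theta_0$. ∎

## 7. Sharpness and scope

**The index $1/2$.** The rotation example in Section 1 shows that it must be excluded from Theorems 2 and 3.

**Exponential forgetting.** Theorem 4 fails if $e^{-c\ell}$ is replaced by $e^{-c\ell^\beta}$ with any $\beta<1$. Take $d=1$ and $F=B(g)$ with $\hat g=\chi_0+\chi_1$. Here $\chi_0,\chi_1$ are nonzero even Gevrey bumps of order $1/\beta$, supported in $|\omega|<1$ and $1<|\omega|<2$ respectively, with $\chi_0(0)\ne0$. Moving the spectral mass $\chi_1^2S$ outwards by $2\pi/h$ gives a different nondegenerate process of the same kind, with the same sampled law. This is why our argument needs Theorem 1 rather than a stretched exponential rate.

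**Long memory persists.** Theorem 1 concerns the dependence on the initial condition. Correlations still decay as a power: by (3.4), (5.1) and Lemma 6,
$$\mathrm{Cov}(b(X_t),b(X_0))\sim H(2H-1)\,t^{2H-2}\sigma\sigma^\top\qquad(H\ne1/2).$$
This is the nonlinear counterpart of [16, Theorem 2(c)].

We do not obtain a rate of convergence in Theorem 3, and Theorems 1–3 are restricted to additive noise.
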